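\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheoremstyle{colon}{\medskipamount}{\medskipamount}{}{}{\bfseries}{:}{.5em}{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Teich}{\operatorname{\sf Teich}}

\begin{document}

\begin{center}
{\Large\bf An adjunction inequality for minimal rational curves\\[2mm]
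on hyperk\"ahler manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A rational curve on a hyperk\"ahler manifold of dimension $2n$ is minimal if it moves in a family of dimension exactly $2n-2$. We prove that every minimal curve on a manifold of $K3^{[n]}$ type has Beauville--Bogomolov square at least $-(n+3)/2$. This sharp bound was known for primitive generators of extremal rays, but minimal curves need not be primitive. Answering a question of Amerik and Verbitsky, we give for each $N$ an extremal class $z$ such that $z,2z,\dots,Nz$ are all represented by minimal curves. The bound comes from an estimate, linear in the degree, for the dimension of every component of the space of rational curves contracted by a wall-crossing. For any deformation type with $b_2\geq 6$, we bound the squares of the minimal curves whose deformation space is generically reduced.
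\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Squares of rational curves}

Let $M$ be a compact hyperk\"ahler manifold of maximal holonomy and complex dimension $2n$. We use the Beauville--Bogomolov--Fujiki form $q$ to identify $H_2(M,\Q)$ with $H^2(M,\Q)$, so that each curve $C\subset M$ has a square $q(C)\in\Q$. Torsion in homology is ignored.

On a K3 surface, the adjunction formula gives $q(C)\geq -2$ for every irreducible curve. Hassett and Tschinkel \cite{HT} proposed that on a manifold of $K3^{[n]}$ type the role of $-2$ is played by $-(n+3)/2$. This is the square of a line in the Lagrangian subvariety $R^{[n]}=\PP^n\subset S^{[n]}$, where $R$ is a smooth rational curve on a K3 surface $S$. Bayer--Macr\`\i\ \cite{BM2}, Bayer--Hassett--Tschinkel \cite{BHT} and Mongardi \cite{Mo} proved that the primitive generator of an extremal ray does satisfy this bound.

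For an arbitrary deformation type, the classes which define faces of K\"ahler cones of deformations of $M$ are called {\bf MBM classes} \cite{AV1}. Amerik and Verbitsky \cite[Theorem 3.17]{AV2} proved that for $b_2\geq5$ the primitive MBM classes form finitely many monodromy orbits.

These are results about rays rather than curves. No lower bound holds for all rational curves once $n\geq2$: a curve of degree $m$ in the above $\PP^n$ has square $-m^2(n+3)/2$. That curve, however, has many deformations. The purpose of this paper is to show that a very negative square forces a rational curve to move more than expected.

\subsection{Minimal curves and MBM loci}

By deformations of a rational curve $C$ we mean deformations of its normalization $f:\PP^1\to M$, modulo $\Aut(\PP^1)$. By Ran's theorem \cite{Ran}, they depend on at least $2n-2$ parameters. We follow the terminology of \cite{AV}.

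\begin{definition}
The curve $C$ is {\bf minimal} if $\dim_f\Hom(\PP^1,M)=2n+1$. A minimal curve of negative square has an MBM class and is called an {\bf MBM curve}. The subvariety swept out by an irreducible component of its deformation space is an {\bf MBM locus}.
\end{definition}

Minimal curves survive on all small deformations of $M$ on which their class stays of type $(1,1)$, and this makes them the basic objects of \cite{AV1,AV}. They are usually found by bend-and-break, as curves of lowest degree covering a given subvariety. There is no converse to this. A small deformation space does not by itself bound the degree, even for curves covering a smooth rational variety: the plane blown up in nine very general points has infinitely many pencils of rational curves.

It is therefore not clear which multiples of an MBM class contain MBM curves, or whether there are finitely many of them. In \cite[Remark 1.14]{AV}, Amerik and Verbitsky raise the question of whether two different multiples can occur on the same manifold.

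\subsection{Main results of this paper}

Let $M$ be of $K3^{[n]}$ type, $n\geq2$. By Markman \cite[Section 9]{Mar}, $H^2(M,\Z)$ is canonically the orthogonal complement of a primitive vector $v$, with $v^2=2n-2$, in an even unimodular lattice $\widetilde\Lambda$ of signature $(4,20)$. This is the {\bf Mukai lattice} of $M$. For $w\in\widetilde\Lambda$ we write
\[
\bar w=w-\frac{(w,v)}{v^2}\,v\in H^2(M,\Q).
\]

\begin{theorem}\label{main}
Let $C$ be a minimal rational curve on a manifold $M$ of $K3^{[n]}$ type. Then
\[
q(C)\geq-\frac{n+3}{2}.
\]
More precisely, if $q(C)<0$, then $[C]=\bar w$ for some $w\in\widetilde\Lambda$ with
\begin{equation}\label{root}
w^2\geq-2,\qquad (v-w)^2\geq-2,\qquad 0\leq(w,v)\leq v^2.
\end{equation}
\end{theorem}

We do not assume that $M$ is projective, nor that $[C]$ is primitive or extremal. The bound is attained by a line in $R^{[n]}$. Since the monodromy group has finite index in $O(H^2(M,\Z))$, it follows that the classes of MBM curves form finitely many monodromy orbits.

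Theorem \ref{main} is the extreme case of an estimate for all components of the space of curves. We state it for wall-crossing contractions of moduli spaces, which are recalled in Subsection \ref{walls}.

\begin{theorem}\label{estimate}
Let $\pi:M\to\overline M$ be a wall-crossing contraction with rank two lattice $H$. Consider an irreducible component of $\Hom(\PP^1,M)$ parametrizing maps of class $\beta\neq0$ contracted by $\pi$, and write its dimension as $2n+1+e$. Then
\[
-q(\beta)\leq(e+1)(e+n+1).
\]
If $e=0$, then $\beta=\bar w$ for some $w\in H$ satisfying \eqref{root}.
\end{theorem}

Thus the dimension of every component grows at least linearly with the degree. The fibers of $\pi$ behave in this respect like Fano manifolds, although they are in general singular and reducible.

For walls without spherical and isotropic classes, the condition \eqref{root} is also sufficient. This answers the question on multiples.

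\begin{theorem}\label{converse}
In the setting of Theorem \ref{estimate}, suppose that $H$ has no nonzero vector of square $0$ or $-2$. Then a nonzero class in the contracted ray is represented by an MBM curve if and only if it equals $\bar w$ for some $w\in H$ satisfying \eqref{root}. In particular, for each $N$ there is a manifold of $K3^{[n]}$ type, with $n=2N^2+6N+3$, and a primitive extremal class $z$ on it, such that $z,2z,\dots,Nz$ are all classes of MBM curves.
\end{theorem}

Subsection \ref{two} contains an example of another phenomenon discussed in \cite[Subsection 1.2]{AV}. It is a curve lying in two components of the exceptional set, which is a limit of minimal curves covering one of them and belongs to a larger family covering the other.

Outside the $K3^{[n]}$ type we obtain a weaker result, using the ergodic method of \cite{AV}.

\begin{theorem}\label{general}
Let $M$ be a hyperk\"ahler manifold of maximal holonomy with $b_2(M)\geq6$. There is a constant $c$, depending only on the deformation type of $M$, with the following property. If $\Hom(\PP^1,M)$ has a generically reduced component of dimension $2n+1$ and class $\beta$, then $q(\beta)\geq-c$.
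\end{theorem}

We have not been able to remove the reducedness assumption from Theorem \ref{general}. It concerns Zariski tangent spaces, whereas Theorems \ref{main} and \ref{estimate} produce actual deformations.

To prove Theorem \ref{estimate}, we replace $M$ near a fiber of $\pi$ by a quiver variety. A rational curve becomes a representation of the quiver in vector bundles on $\PP^1$, and the Harder--Narasimhan filtration of these bundles is a filtration by subrepresentations. We count the deformations which keep the bundles fixed. The count exceeds Ran's bound by a sum of Mukai pairings, whose terms can have either sign. They can be regrouped into pairings between a subobject and a quotient of a stable object, and stability together with the signature $(1,1)$ of $H$ makes these positive.

Filtrations by splitting type have been used to study rational curves in moduli spaces of bundles on a curve, by Sun \cite{Su} and by Mustopa and Teixidor i Bigas \cite{MT}. The local models are taken from Davison \cite{Da} and Arbarello--Sacc\`a \cite{AS}. The examples in Theorem \ref{converse} are close to the contractions with many exceptional components in \cite[Section 14]{BM2}. For explicit descriptions of MBM loci in low dimension, see \cite{AV3}.

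\section{Wall-crossing contractions and quiver varieties}

\subsection{Wall-crossing contractions}\label{walls}

We recall some results of \cite{BM1,BM2}. Let $S$ be a projective K3 surface and $v$ a primitive algebraic Mukai vector with $v^2=2n-2>0$. Let $\sigma$ be a $v$-generic Bridgeland stability condition in the distinguished component. The moduli space $M=M_\sigma(v)$ is a projective manifold of $K3^{[n]}$ type, with Mukai lattice $H^*(S,\Z)$.

Let $\sigma_0$ be a general point of a wall bounding the chamber of $\sigma$, and $\overline M$ the good moduli space of $\sigma_0$-semistable objects of class $v$. There is a morphism $\pi:M\to\overline M$ sending an object to the sum of its $\sigma_0$-stable factors. The Mukai vectors of these factors lie in a primitive sublattice $H\ni v$ of signature $(1,1)$ attached to the wall \cite[Proposition 5.1]{BM2}. A curve is contracted by $\pi$ exactly when its class lies on the line $H_\Q\cap v^\perp$. We call $\pi$ a {\bf wall-crossing contraction}.

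\begin{proposition}\label{moduli}
Let $M$ be of $K3^{[n]}$ type and of maximal Picard number. Let $z$ be a negative rational class such that $z^\perp$ contains a codimension one face of the K\"ahler cone. Then $M$ has a wall-crossing contraction with $H_\Q=\Q v\oplus\Q z$.
\end{proposition}

\begin{proof}
The manifold $M$ is projective and its transcendental lattice has rank two. The algebraic part of $\widetilde\Lambda$ is therefore an even indefinite lattice of rank $22$ whose discriminant group has at most two generators. It contains a unimodular hyperbolic plane by \cite[Corollary 1.13.5]{Ni}. By Markman's Torelli theorem, in the form of \cite[Proposition 4]{Ad}, $M$ is birational to a moduli space of sheaves on a K3 surface. Every hyperk\"ahler birational model of such a space is some $M_\sigma(v)$, and every codimension one face of its nef cone inside the positive cone comes from a wall; see \cite[Theorem 1.2 and Section 12]{BM2}.
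\end{proof}

\subsection{Quiver varieties}

Let $Q$ be a quiver with vertex set $I$, loops allowed. Its double $\overline Q$ is obtained by adding an opposite to each arrow. On $\Z^I$, with basis $(e_i)$, consider the symmetric form
\[
(a,b)=\sum_{(i\to j)\in\overline Q}a_ib_j-2\sum_{i\in I}a_ib_i.
\]
For a dimension vector $a$, let $R(a)$ be the space of representations of $\overline Q$ on the spaces $\C^{a_i}$, and let $G(a)=\prod GL(a_i)$. Thus
\[
(a,a)=\dim R(a)-2\dim G(a).
\]
The space $R(a)$ is the cotangent bundle of the space of representations of $Q$. We denote its moment map by $\mu_a:R(a)\to\bigoplus\mathfrak{gl}(a_i)$.

Fix a dimension vector $d$ and a linear form $\theta$ on $\Z^I$ with $\theta(d)=0$. A representation of dimension $d$ is {\bf stable} if $\theta(a)>0$ for the dimension vector $a$ of each nonzero proper subrepresentation. The quiver variety $M_\theta(d)$ is the quotient of the stable part of $\mu_d^{-1}(0)$ by $G(d)$. When nonempty, it is a symplectic manifold of dimension $(d,d)+2$.

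A map $\PP^1\to M_\theta(d)$ is given by vector bundles $V_i$ of rank $d_i$ on $\PP^1$ and homomorphisms $V_i\to V_j$, one for each arrow of $\overline Q$. These must satisfy the moment map equation and be stable at each point. The data are unique up to isomorphism and a common twist by a line bundle. We write $\deg V=(\deg V_i)\in\Z^I$.

\begin{definition}
Let $H$ be a lattice of signature $(1,1)$ and $v\in H$ a vector of positive square. A {\bf model over $(H,v)$} is a quiver variety $M_\theta(d)$ with a homomorphism $\kappa:\Z^I\to H$ such that
\begin{itemize}
\item $\kappa$ preserves the bilinear forms and $\kappa(d)=v$;
\item $\theta=\lambda\circ\kappa$ for a linear form $\lambda$ on $H_\Q$ with kernel $\Q v$.
\end{itemize}
The model is {\bf dominant} if $(d,e_i)\geq0$ for all $i$.
\end{definition}

The number of vertices is arbitrary, so $\kappa$ is usually not injective.

\subsection{Local structure of the contraction}\label{local}

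Let $E=\bigoplus E_i^{\oplus d_i}$ be a $\sigma_0$-polystable object, with $E_i$ stable and pairwise non-isomorphic. Choose $Q$ so that $\overline Q$ has $\dim\Ext^1(E_i,E_j)$ arrows from $i$ to $j$. Then $\Aut E=G(d)$. By Serre duality, the map $\kappa:e_i\mapsto v(E_i)$ preserves the forms.

\begin{theorem}[{\cite[Theorem 5.11]{Da}}; see also \cite{AS}]\label{davison}
\'Etale locally on their good moduli spaces, the stack of $\sigma_0$-semistable objects near $E$ and the stack $[\mu_d^{-1}(0)/G(d)]$ near $0$ are isomorphic, compatibly with the identification $\Aut E=G(d)$.
\end{theorem}

Suppose that $v(E)=v$. The isomorphism of Theorem \ref{davison} identifies $\sigma$-stability with $\theta$-stability, where $\theta=\lambda\circ\kappa$ and $\lambda(w)$ is a multiple of $\operatorname{Im}(Z_\sigma(w)/Z_\sigma(v))$; see \cite{AS}. Indeed, on both sides a filtration is a map from $[\mathbb A^1/\mathbb G_m]$, and such a map stays in one fiber of the good moduli space. Hence subobjects of the same $\sigma_0$-phase correspond to subrepresentations, and both kinds of stability are tested on these.

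\begin{proposition}\label{model}
Let $f:\PP^1\to M$ be a nonconstant map of class $\beta$, contracted by a wall-crossing contraction. Then there are a dominant model over $(H,v)$ and a map $f':\PP^1\to M_\theta(d)$, given by bundles $V_i$, such that
\[
\dim_f\Hom(\PP^1,M)=\dim_{f'}\Hom(\PP^1,M_\theta(d)),
\qquad \beta=\pm\overline{\kappa(\deg V)}.
\]
\end{proposition}

\begin{proof}
{\bf Step 1:} Apply Theorem \ref{davison} at the point $E=\pi(f(\PP^1))$. It identifies an analytic neighbourhood of $\pi^{-1}(E)$ with an open subset of a model over $(H,v)$. This gives $f'$ and the equality of dimensions.

Let $u\in v^\perp$ be an algebraic class. The corresponding class in $H^2(M)$ is that of a determinant line bundle, on whose fiber at $E$ the group $G(d)$ acts by
\[
\prod_i{\det}_i^{\,\pm(u,v(E_i))}.
\]
The sign depends only on conventions. Near a fiber of a good moduli space, a line bundle is determined by its character at the closed point: an isomorphism at that point extends by exactness of invariants and Nakayama's lemma. Therefore
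\[
u\cdot\beta=\pm\sum_i(u,v(E_i))\deg V_i=\pm(u,\kappa(\deg V)).
\]
Since $\beta$ is algebraic, this determines it.

{\bf Step 2:} Suppose that $(d,e_i)<0$ for some $i$. Then $i$ has no loops, so $\kappa(e_i)^2=-2$. In particular $\kappa(e_i)\notin\Q v$, and $\theta(e_i)\neq0$. Let $s_i(a)=a+(a,e_i)e_i$. The reflection functor \cite{Maf,Na} gives an isomorphism
\[
M_\theta(d)\cong M_{\theta\circ s_i}(s_id).
\]
It keeps $V_j$ for $j\neq i$. According to the sign of $\theta(e_i)$, it replaces $V_i$ by the kernel of the surjection $\bigoplus_{j\to i}V_j\to V_i$ or by the cokernel of the subbundle $V_i\to\bigoplus_{i\to j}V_j$. In both cases $\deg V$ becomes $s_i(\deg V)$.

Replacing $\kappa$ by $\kappa\circ s_i$, we obtain a new model with the same $\kappa(\deg V)$ and smaller $\sum d_j$. After finitely many such steps the model is dominant.
\end{proof}

\section{Rational curves in quiver varieties}

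\subsection{Deformations with fixed splitting type}

In this subsection the quiver variety is arbitrary. For a dimension vector $g$, put
\[
\varepsilon(g)=\max\Bigl(1,-\frac{(g,g)}2\Bigr)\quad\text{if }g\neq0,
\qquad \varepsilon(0)=0.
\]

\begin{lemma}\label{moment}
Each irreducible component of $\mu_g^{-1}(0)$ has dimension at least $\dim G(g)+(g,g)+\varepsilon(g)$.
\end{lemma}

\begin{proof}
Assume $g\neq0$. The total trace of $\mu_g$ vanishes, so $\mu_g^{-1}(0)$ is given by $\dim G(g)-1$ equations in $R(g)$. This yields the bound $\dim G(g)+(g,g)+1$.

On the other hand, $\mu_g^{-1}(0)$ is the union of the conormal bundles to the $G(g)$-orbits in the space of representations of $Q$. So each of its points lies on an irreducible subvariety of dimension $\frac12\dim R(g)=\dim G(g)+\frac12(g,g)$.
\end{proof}

Let $f:\PP^1\to M_\theta(d)$ be a nonconstant map. Split its bundles as
\[
V_i=\bigoplus_{a=0}^rW_i^a\otimes\cO(a),\qquad g_a=(\dim W_i^a)_{i\in I},
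\]
where the twist is chosen so that $g_0\neq0$ and $g_r\neq0$. We have $r\geq1$, since otherwise $f$ is constant. Put
\[
w_t=\sum_{a\geq t}g_a,
\qquad\text{so that}\quad w_0=d,\quad w_{r+1}=0,\quad \deg V=\sum_{t=1}^rw_t.
\]
There are no nonzero maps $\cO(a)\to\cO(b)$ for $b<a$. Hence the summands of degree at least $t$ form a subrepresentation, and stability gives
\begin{equation}\label{sign}
\theta(w_t)>0\qquad(1\leq t\leq r).
\end{equation}

\begin{proposition}\label{count}
Let $2n=\dim M_\theta(d)$. Then
\[
\dim_f\Hom(\PP^1,M_\theta(d))\ \geq\ 2n-1+\sum_{a=0}^r\varepsilon(g_a)+\sum_{t=1}^{r-1}(d-w_t,\,w_{t+1}).
\]
\end{proposition}

\begin{proof}
{\bf Step 1:} Consider the spaces of global homomorphisms
\[
R_V=\bigoplus_{(i\to j)\in\overline Q}\Hom(V_i,V_j),\qquad \g_V=\bigoplus_i\End(V_i).
\]
They are block triangular:
\[
R_V=\bigoplus_aR(g_a)\oplus R^+,\qquad \g_V=\bigoplus_a\operatorname{Lie}G(g_a)\oplus\g^+,
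\]
where $R^+$ and $\g^+$ consist of the blocks from $\cO(a)$ to $\cO(b)$ with $a<b$. Since $h^0(\cO(b-a))=b-a+1$, we have
\[
\dim R^+-2\dim\g^+=\sum_{a<b}(b-a+1)(g_a,g_b).
\]

Let $X_V\subset R_V$ be the zero set of the moment map $R_V\to\g_V$. The diagonal blocks of this map are the maps $\mu_{g_a}$, applied to the diagonal blocks of the argument. So $X_V$ is cut out by $\dim\g^+$ equations in $\prod_a\mu_{g_a}^{-1}(0)\times R^+$. By Lemma \ref{moment}, at every point $x\in X_V$,
\[
\dim_xX_V-\dim\g_V\ \geq\ \sum_a\bigl((g_a,g_a)+\varepsilon(g_a)\bigr)+\sum_{a<b}(b-a+1)(g_a,g_b).
\]

{\bf Step 2:} The points of $X_V$ which are stable over all of $\PP^1$ form an open subset. It maps to $\Hom(\PP^1,M_\theta(d))$, with $f$ in the image. Two points with the same image give families which differ by a line bundle, and this line bundle is trivial for degree reasons. So the fibers are the orbits of $\prod\Aut(V_i)$. By stability they have dimension $\dim\g_V-1$. Expanding $(d,d)=2n-2$ in terms of the $g_a$, we get
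\[
\dim_f\Hom(\PP^1,M_\theta(d))\ \geq\ 2n-1+\sum_a\varepsilon(g_a)+\sum_{a<b}(b-a-1)(g_a,g_b).
\]

Finally, $b-a-1$ is the number of integers $t$ with $a<t<b$. The last sum is therefore
\[
\sum_{t=1}^{r-1}\Bigl(\sum_{a<t}g_a,\ \sum_{b>t}g_b\Bigr)=\sum_{t=1}^{r-1}(d-w_t,\,w_{t+1}).\qedhere
\]
\end{proof}

\subsection{Proof of the dimension estimate}

We now prove Theorem \ref{estimate}. Choose a point of the given component which lies on no other component, and pass to a dominant model by Proposition \ref{model}. In the notation above, Proposition \ref{count} reads
\begin{equation}\label{excess}
e\ \geq\ \Bigl(\sum_{a=0}^r\varepsilon(g_a)-2\Bigr)+\sum_{t=1}^{r-1}(d-w_t,\,w_{t+1}).
\end{equation}
The first bracket is nonnegative, since $g_0$ and $g_r$ are nonzero.

\medskip
\noindent{\bf Step 1: positivity.} Let $\zeta\in H_\R$ be the vector with $(\zeta,v)=0$, $\zeta^2=-1$ and $\lambda(\zeta)>0$. Write
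\[
\kappa(w_t)=\alpha_tv+x_t\zeta.
\]
By \eqref{sign}, $x_1,\dots,x_r$ are positive, while $x_0=x_{r+1}=0$. Dominance gives $(d,g_a)\geq0$, that is,
\[
1=\alpha_0\geq\alpha_1\geq\dots\geq\alpha_{r+1}=0.
\]
Hence, for $1\leq t\leq r-1$,
\begin{equation}\label{positive}
(d-w_t,\,w_{t+1})=(1-\alpha_t)\alpha_{t+1}v^2+x_tx_{t+1}\ \geq\ x_tx_{t+1}\ >\ 0.
\end{equation}
These pairings are integers, so \eqref{excess} gives
\begin{equation}\label{length}
r\leq e+1.
\end{equation}

\medskip
\noindent{\bf Step 2: the minimal case.} If $e=0$, then $r=1$, and \eqref{excess} forces $\varepsilon(g_0)=\varepsilon(g_1)=1$. Thus $w=\kappa(g_1)$ and $v-w=\kappa(g_0)$ have square at least $-2$. Also $(w,v)=\alpha_1v^2$ lies between $0$ and $v^2$. So $w$ satisfies \eqref{root}, and $\beta=\pm\bar w$. Replacing $w$ by $v-w$ preserves \eqref{root} and changes the sign of $\bar w$.

\medskip
\noindent{\bf Step 3: the general case.} For every $a$,
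\[
\varepsilon(g_a)\geq-\tfrac12(g_a,g_a)=\tfrac12(x_a-x_{a+1})^2-\tfrac12(\alpha_a-\alpha_{a+1})^2v^2.
\]
The numbers $\alpha_a-\alpha_{a+1}$ are nonnegative with sum $1$, so the sum of their squares is at most $1$. From \eqref{excess} and \eqref{positive} we obtain
\[
e\ \geq\ -2-\frac{v^2}2+\frac12\sum_{a=0}^r(x_a-x_{a+1})^2+\sum_{t=1}^{r-1}x_tx_{t+1}
\ =\ \sum_{t=1}^rx_t^2-n-1.
\]
Since $\beta=\pm(x_1+\dots+x_r)\zeta$, the Cauchy--Schwarz inequality and \eqref{length} give
\[
-q(\beta)\leq r\sum_{t=1}^rx_t^2\leq(e+1)(e+n+1).
\]
This proves Theorem \ref{estimate}.\qed

\begin{remark}
The equality $r=1$ describes the minimal curves themselves. In a dominant model, each of them is given by an exact sequence
\[
0\to E'\otimes\cO(1)\to V\to E''\otimes\cO\to0
\]
with fixed representations $E'$ and $E''$. In other words, it is the image of a line in $\PP\Ext^1(E'',E')$.
\end{remark}

\section{Minimal curves in families}

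\subsection{Deforming to an extremal class}

In this subsection $M$ is of any deformation type with $b_2\geq5$. Fix a connected component $\Teich$ of its Teichm\"uller space, and let $\Gamma$ be the subgroup of the mapping class group preserving it. For an MBM class $z$, let $\Teich_z\subset\Teich$ be the locus where $z$ has type $(1,1)$. As in \cite{AV}, $\Teich_z^{\min}\subset\Teich_z$ is the subset where $z$ is positive on the K\"ahler cone and $z^\perp$ contains a codimension one face of it.

\begin{lemma}\label{open}
Suppose that $M$ contains an MBM curve of class $z$. Then there is a nonempty open subset of $\Teich_z$, contained in $\Teich_z^{\min}$, at each point of which there is an MBM curve of class $z$. If the given curve satisfies $h^0(f^*TM)=2n+1$, then these curves can be chosen to satisfy it too.
\end{lemma}

\begin{proof}
A minimal curve deforms over a neighbourhood of the given point in $\Teich_z$ (\cite{Ran}, \cite[Corollary 4.8]{AV1}). Its small deformations are minimal, by semicontinuity of fiber dimension and Ran's lower bound. The condition on $h^0$ is preserved for the same reasons.

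Choose a point $I$ of this neighbourhood whose rational $(1,1)$-classes are the multiples of $z$. It suffices to show that $\Teich_z^{\min}$ contains a neighbourhood of $I$ in $\Teich_z$. The K\"ahler cone is a chamber cut out of the positive cone by the MBM classes of type $(1,1)$ \cite[Theorem 6.2]{AV1}. At $I$ it is therefore the half on which $z$ is positive.

Fix a class $\alpha\in z^\perp$ in the positive cone of $I$. Primitive MBM classes have bounded square \cite{AV2}. Hence only finitely many of them are orthogonal to a positive three-plane close to $\langle\operatorname{Re}\Omega_I,\operatorname{Im}\Omega_I,\alpha\rangle$. After shrinking the neighbourhood, only multiples of $z$ remain. So for $J\in\Teich_z$ close to $I$, the only wall near $\alpha$ is $z^\perp$. K\"ahler classes of $I$ near $\alpha$ deform to K\"ahler classes of $J$, and therefore $J\in\Teich_z^{\min}$.
\end{proof}

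\subsection{Proof of the main result}

We prove Theorem \ref{main}. We may assume that $z=[C]$ has negative square. Complex structures with a rational period plane are dense in $\Teich_z$, and they have maximal Picard number. Choose one in the open set of Lemma \ref{open}. By Proposition \ref{moduli}, the deformed curve is contracted by a wall-crossing contraction.

Theorem \ref{estimate} with $e=0$ gives $z=\bar w$, with $w$ satisfying \eqref{root}. This property is preserved by parallel transport, so it holds on $M$.

Replacing $w$ by $v-w$ if necessary, which does not change $q(\bar w)$, we may assume that $0\leq(w,v)\leq v^2/2$. Then
\[
q(C)=w^2-\frac{(w,v)^2}{v^2}\ \geq\ -2-\frac{v^2}4=-\frac{n+3}2.
\]
This proves Theorem \ref{main}.\qed

\subsection{Other deformation types}

We use the following result on orbits of the stabilizer $\Gamma_z\subset\Gamma$ of $z$.

\begin{theorem}[{\cite[Theorem 5.6]{AV}}]\label{dense}
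Let $b_2\geq6$ and let $z$ be an MBM class. If the period plane of $I\in\Teich_z^{\min}$ contains no nonzero rational vector, then the $\Gamma_z$-orbit of $I$ is dense in $\Teich_z^{\min}$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{general}]
{\bf Step 1:} Assume $q(\beta)<0$, and let $f$ be a general point of the component. Then $h^0(f^*TM)=2n+1$, so $h^1(f^*TM)=1$. Hence all summands of $f^*\Omega^1_M$ have degree at most $2$. Since $TM\cong\Omega^1_M$, the map $df:\cO(2)\to f^*TM$ has no zeros. So $f$ is the normalization of a minimal curve.

Write $\beta=mz$, with $z$ a primitive MBM class in $H_2(M,\Z)$ and $m>0$. There are finitely many $\Gamma$-orbits of such $z$ \cite{AV2}. It is enough to bound $m$ in terms of $z$.

{\bf Step 2:} Choose an integral class $h\in z^\perp$ with $q(h)>0$. Choose $I_z\in\Teich_z^{\min}$ over a very general period point orthogonal to $z$ and $h$. Then $(M,I_z)$ is projective and Theorem \ref{dense} applies to $I_z$.

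The orthogonal projection of $H^{1,1}_\R$ to the real N\'eron--Severi space preserves the positive cone and the degrees on curves. It sends the interior of the face $z^\perp$ to nonzero multiples of $h$. So, after a change of sign, $h$ is nef and big. By Kodaira's lemma, a multiple of $h$ is the sum of an ample class and an effective divisor $D$. Then $D\cdot z<0$. All these choices depend only on $z$.

{\bf Step 3:} The orbit of $I_z$ meets the open set of Lemma \ref{open}. So we may assume that $f$ maps to $(M,I_z)$. We finish with a standard argument on jets. Let $j$ be the multiplicity of $D$ at a general point of $f(\PP^1)$. The $j$-jet of the equation of $D$ is a nonzero section of $f^*(\operatorname{Sym}^j\Omega^1_M\otimes\cO(D))$. By Step 1, $2j+m\,D\cdot z\geq0$. Therefore $m\leq2\max_{x\in M}\mult_xD$.
\end{proof}

\section{MBM curves in multiple classes}

\subsection{Walls without spherical or isotropic classes}\label{example}

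We prove Theorem \ref{converse}. Necessity is part of Theorem \ref{estimate}. For sufficiency, let $w\in H\setminus\Q v$ satisfy \eqref{root}. By the assumption on $H$, the vectors $w$ and $v-w$ have positive square and lie in the same half of the positive cone as $v$.

\medskip
\noindent{\bf Step 1:} We show that there are $\sigma_0$-stable objects of classes $w$ and $v-w$, with the phase of $v$. Every $\sigma_0$-stable object of this phase with class in $H$ has square at least $-2$, hence at least $2$. Two such objects have nonnegative Mukai pairing. As $H$ is hyperbolic, their pairing is at least $2$.

Semistable objects of class $w$ exist, by \cite[Theorem 2.15]{BM2} and closedness of semistability. Up to an even shift they have the phase of $v$; otherwise the previous paragraph would give $(-w,v)>0$. Take a polystable one, and let $a$ be the dimension vector of its quiver.

The vector $a$ has connected support and $(a,e_i)>0$ for all $i$, so it is an imaginary root. Put $p(a)=1+\frac12(a,a)$. For a decomposition $a=a_1+\dots+a_s$ into $s\geq2$ nonzero dimension vectors,
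\[
p(a)-\sum_ip(a_i)=\sum_{i<j}(a_i,a_j)-(s-1)>0.
\]
By Crawley-Boevey's criterion \cite[Theorem 1.2]{CB}, these conditions imply that $\mu_a^{-1}(0)$ contains a simple representation. Rescaling moves it close to $0$, and Theorem \ref{davison} turns it into a $\sigma_0$-stable object $E'$ of class $w$. In the same way we find $E''$ of class $v-w$.

\medskip
\noindent{\bf Step 2:} The quiver of $E'\oplus E''$ has two vertices, and its dimension vector is $(1,1)$. The quiver variety is
\begin{equation}\label{cotangent}
T^*\PP^k\times\C^{2n-2k},\qquad k=(w,v-w)-1\geq1.
\end{equation}
Its compact curves lie in the projective spaces $\PP^k\times\{\mathrm{pt}\}$. The lines in these spaces move in a family of dimension $(2k-2)+(2n-2k)=2n-2$. They have class $\pm\bar w$, by Step 1 of the proof of Proposition \ref{model}. This proves sufficiency. It also shows that their MBM locus is an irreducible component of the exceptional set, of codimension $k$.

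\medskip
\noindent{\bf Step 3:} Let $S$ be a K3 surface whose Picard lattice has a basis of ample classes $a,b$ with
\[
a^2=b^2=4,\qquad (a,b)=6.
\]
It exists by surjectivity of the period map. The form $4(x^2+3xy+y^2)$ represents neither $-2$ nor, nontrivially, $0$.

Take a real ample class $\omega$ with $\omega^2>2$ irrational. Let $\sigma_0$ be the standard stability condition with central charge
\[
Z(r,D,s)=r\omega^2/2-s+\sqrt{-1}\,\omega\cdot D.
\]
The algebraic Mukai vectors with purely imaginary central charge form the lattice $H=\{(0,D,0)\}=\Z a\oplus\Z b$. For $v=Na+b$, the point $\sigma_0$ thus defines a wall-crossing contraction with lattice $H$, and $n=2N^2+6N+3$.

The vectors $w=ma$ with $1\leq m\leq N$ satisfy \eqref{root}. Since $a,v$ is a basis of the primitive sublattice $H$, the class $\bar a$ is primitive in $H_2(M,\Z)=\widetilde\Lambda/\Z v$. Taking $z=\pm\bar a$ finishes the proof.\qed

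\subsection{A curve in two families of different dimensions}\label{two}

Take $N=2$ in the last example, so that $v=2a+b$. Let $Z_1$ and $Z_2$ be the components of the exceptional set given by $w=a$ and $w=2a$. By \eqref{cotangent}, their general fibers are $\PP^9$ and $\PP^{11}$. The class $2z$ is represented by the conics in the fibers of $Z_1$, which form a family of dimension $2n+8$. It is also represented by the lines in the fibers of $Z_2$, which are minimal.

\begin{proposition}
For one of the two chambers adjacent to the wall, there is a smooth rational curve lying in the closure of both families.
\end{proposition}

\begin{proof}
{\bf Step 1:} Work near a polystable object $B\oplus A^{\oplus2}$, where $A$ and $B$ are stable of classes $a$ and $b$. The quiver $Q$ has vertices $0,1$, three loops at each vertex and six arrows $0\to1$, and $d=(1,2)$. Choose the chamber in which stable means generated by the space at the vertex $0$. In Steps 1 and 2 all arrows of $\overline Q\setminus Q$ act by zero, so the moment map equation holds.

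Let $x,y$ be coordinates on $\PP^1$. Put $V_0=\cO$, and for $s\in\C$ put
\[
V_1(s)=\operatorname{coker}\bigl(\cO\xrightarrow{(x,y,s)}\cO(1)^2\oplus\cO\bigr).
\]
This bundle is $\cO(1)^2$ for $s\neq0$ and $\cO(2)\oplus\cO$ for $s=0$. For a $2\times2$ matrix $T$, the map
\[
(\xi,\eta)\longmapsto\bigl(sT\xi-\eta\,T(x,y),\ 0\bigr)
\]
kills $(x,y,s)$. It therefore induces an endomorphism of $V_1(s)$, equal to $sT$ when $s\neq0$.

Let two loops at the vertex $1$ act in this way, by matrices generating the matrix algebra. Let four arrows $0\to1$ act by sections of $\cO(1)^2\oplus\cO$ which induce a basis of $H^0(V_1(0))$. The remaining arrows act by zero. For small $s$ these sections generate $V_1(s)$, so we obtain maps $f_s:\PP^1\to M$. The map $f_0$ is an embedding, because the induced map to the Grassmannian of quotients of $\C^4$ is one.

{\bf Step 2:} For $s\neq0$, the subrepresentation at the vertex $1$ is simple. So $f_s$ is a curve of class $2z$ in a fiber $\PP^{11}$ of $Z_2$, that is, a line.

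{\bf Step 3:} Now set $s=0$, and add to one loop at the vertex $1$ the projector onto $\cO(2)$, multiplied by a small $t\neq0$. The resulting family is an extension of $E''\otimes\cO$ by $E'\otimes\cO(2)$. Here $E'$ has dimension $(0,1)$, while $E''$ has dimension $(1,1)$ and is generated at the vertex $0$. They have no common composition factor.

The pairs $(E',E'')$ with these properties which satisfy the moment map equation form an irreducible family, with $E''$ simple in general. Over this family $\Ext^1(E'',E')$ has constant dimension $(a+b,a)=10$, since $\Hom$ and $\Ext^2$ vanish. The maps of degree two to the spaces $\PP\Ext^1(E'',E')$ therefore form an irreducible family, in which stability is an open condition. Its general member is a conic in a general fiber of $Z_1$. Letting $t\to0$, we find $f_0$ in its closure.
\end{proof}

\subsection{Closing remarks}

When $H$ has spherical or isotropic vectors, we have proved only the necessity of \eqref{root}. The rank of $H$ enters the proof of Theorem \ref{estimate} through \eqref{positive}, so the estimate for $e>0$ is not claimed for contractions of higher relative Picard number. Minimal curves avoid this restriction because they can be deformed to an extremal ray.

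Our arguments rely on a contraction and give no information on curves of positive square. In particular, they leave open the question recalled in \cite{AV}, whether every projective fourfold of $K3^{[2]}$ type contains a rational surface.

\end{document}
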